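\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{The CEO problem with inter-block memory\\ and two unequal observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two isolated observers see a Gauss-Markov source through independent AWGN channels and describe it causally to a decoder, which must estimate each source block without delay. We determine the minimum sum rate in the limit of large block length and time horizon, for every pair of noise powers, every stable or unstable source and every target distortion. Berger-Tung coding of causally filtered observations is optimal, and it remains optimal if the observers overhear each other and receive feedback. The rate is the integral of an explicit algebraic function, and the filters are computed by iterating a contraction. The answer differs from the formula previously reported for this problem. It also gives the rate-cost tradeoff in linear quadratic Gaussian control with two sensors.

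The converse does not condition on a variable that makes the observations independent. It rests on a new extremal entropy inequality for the posterior distributions that two encoders can produce. The inequality applies when the weights of the two observations are at most $\pi/2$ out of phase, and we prove that the optimal weights always have this property. For memoryless sources, the inequality also gives the low-distortion sum rate for reproducing the sum of two positively coupled Gaussian vectors.
\end{abstract}

\section{Introduction}
In the Gaussian CEO problem with inter-block memory, posed by Kostina and Hassibi \cite{KH21}, a source emits at each time $i$ a block $X_i\in\mathbb R^n$, and observer $k$ sees a noisy version $Y_i^k$ of it:
\begin{equation}
X_{i+1}=aX_i+V_i,\qquad Y_i^k=X_i+W_i^k. \label{eq:model}
\end{equation}
The vectors $X_1,V_i,W_i^k$ are independent, and each has i.i.d.\ zero-mean Gaussian components. At time $i$, each observer sends a codeword that depends on what it has seen so far, and the decoder immediately outputs an estimate $\hat X_i$. The question is how small the total rate of the observers can be if
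\begin{equation}
\frac1{nt}\sum_{i=1}^t\E\|X_i-\hat X_i\|^2\le d \label{eq:dist}
\end{equation}
is to hold over a long horizon $t$.

The case $t=1$ is the CEO problem of Berger et al.\ \cite{BZV}, whose Gaussian version is due to Viswanathan and Berger \cite{VB}. Prabhakaran et al.\ \cite{PTR} and Oohama \cite{Oohama} solved it by showing that the Berger-Tung scheme \cite{Berger,Tung} with Gaussian test channels is optimal. Wagner et al.\ \cite{WTV} reached the same conclusion for two correlated scalar sources, and for their sum if the correlation is positive. Wang et al.\ \cite{WCW} simplified the sum rate converses. Ekrem and Ulukus \cite{EU} and Wang and Chen \cite{WC} gave outer bounds for vector sources. These sum rate converses all use a hidden variable given which the observations are independent. The optimality of Gaussian test channels cannot be taken for granted: Krithivasan and Pradhan \cite{KP} showed that lattice codes can do better when the decoder wants the difference of two positively correlated sources.

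For causal coding with one observer, the rate-distortion function was found by Gorbunov and Pinsker \cite{GP}, and it was extended to vector sources in \cite{Tanaka} and to noisy observations in \cite{KH19}. Li and Kim \cite{LK} treat one noisy observer with decoder side information. For several observers, Jung et al.\ \cite{Jung} optimize the rates of a particular quantization scheme, and Li et al.\ \cite{LTK} give lower bounds. Kostina and Hassibi \cite{KH21} extended the Berger-Tung inner bound to the causal setting and reported a formula for the Gaussian sum rate. We use their inner bound. Their formula, however, treats the observers' Kalman estimates as independent given the current $X_i$, which they are not when $a\neq0$, and it does not give the minimum sum rate (Section~\ref{sec:remarks}). Conditioning on the whole source path restores independence but meets another difficulty. Unequal observers should use different filters, so the decoder learns more about the path than its estimates contain. A converse has to show that no code, structured or not, can avoid paying for that surplus.

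Our first contribution is an extremal inequality that needs no hidden variable (Theorem~\ref{thm:ext}). Given the messages of two encoders, jointly Gaussian observations have a density of the form $f_1(y^1)f_2(y^2)\exp((y^1)^\T\Gamma y^2)$, where only $f_1$ and $f_2$ depend on the code. Under a positivity condition, we show that among such densities, entropy minus the variance of a linear function is maximized by a Gaussian. The proof changes variables by a conditional mean, which is the gradient of a convex function. Monotone changes of variables were used for Gaussian extremal inequalities by Barthe \cite{Barthe} and Rioul \cite{Rioul}, and the gradient of a log-Laplace transform was used as a change of variables by Klartag \cite{Klartag}. Our last step is a geodesic concavity argument of the kind known for the Brascamp-Lieb constant \cite{SVY}.

Our second and main contribution is the minimum sum rate of the problem \eqref{eq:model}, \eqref{eq:dist} with two observers, for all values of the parameters (Theorem~\ref{thm:main}). We remove the causality constraint by adding to $X_i$ a combination of future noises. This is the device of nonanticipativity multipliers from stochastic optimization \cite{RW,BSS}. The optimal multipliers come from a scalar nonlinear Riemann-Hilbert problem, of the type treated in \cite{Wegert}. A maximum principle shows that the solution has phase at most $\pi/2$, which is exactly the condition in Theorem~\ref{thm:ext}. We do not solve the problem with three or more observers, and we do not determine the full rate region.

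Section~\ref{sec:ext} proves the extremal inequality. Section~\ref{sec:rd} states and proves the rate-distortion theorem. The appendices analyze the Riemann-Hilbert problem.

\emph{Notation:} Rates are in nats, and $\log^+a\triangleq\max\{\log a,0\}$. Subscripts of random processes denote time, superscripts denote the observer, and $Y_{[t]}\triangleq(Y_1,\dots,Y_t)$. For a random vector, $\Var Z\triangleq\tr\Cov Z$ and $\mmse(Z|B)\triangleq\E\|Z-\E[Z|B]\|^2$. We write $\oint f$ for the average of $f$ over the unit circle $z=e^{\ii\omega}$. By $\mathcal H^2$ we denote the power series $\sum_{l\ge0}f_lz^l$ with real square-summable coefficients, and by $\cA$ those for which $\sum l^2f_l^2<\infty$, that is, those with boundary values in the Sobolev space $W^{1,2}$. Functions in $\cA$ are continuous on the closed disc. The class $\cA$ is closed under products, exponentials, and reciprocals of functions without zeros in the closed disc. If $f\in\cA$ vanishes at $b\in(0,1)$, then $f/(z-b)\in\cA$. If it vanishes at $1$, then $f/(z-1)\in\mathcal H^2$ by Hardy's inequality.

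\section{An extremal inequality for two encoders}
\label{sec:ext}

\subsection{Overview}
Let $(Y^1,Y^2)$ be a nondegenerate Gaussian pair whose inverse covariance matrix has off-diagonal block $-\Gamma$. If messages $B$ are formed separately from $Y^1$ and from $Y^2$, their likelihood is a bounded function of $y^1$ times a bounded function of $y^2$. Given $B$, the pair therefore has a density
\begin{equation}
f_1(y^1)\,f_2(y^2)\,\exp\big((y^1)^\T\Gamma y^2\big). \label{eq:class}
\end{equation}
Denote by $\mathcal P(\Gamma)$ the set of probability densities \eqref{eq:class} on $\mathbb R^m\times\mathbb R^m$ that have finite second moments and for which $\int f_1(y)e^{\eta^\T y}dy<\infty$ for all $\eta$. The posteriors just described belong to $\mathcal P(\Gamma)$. We state an inequality for this class in Section~\ref{sec:extstate} and prove it in Section~\ref{sec:extproof}.

\subsection{Gaussian optimality}
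\label{sec:extstate}

\begin{thm}[Extremal inequality]
\label{thm:ext}
Let $A,L,\Gamma$ be invertible real $m\times m$ matrices with
\begin{equation}
L+L^\T\succeq0. \label{eq:accr}
\end{equation}
The function
\begin{equation}
\Phi(C)\triangleq\tfrac12\log\det C-\log\det(C+L)-\tfrac12\tr ACA^\T,\qquad C\succ0,
\end{equation}
has a unique maximizer $C_\star$, which is the only positive definite solution of
\begin{equation}
C^{-1}-(C+L)^{-1}-(C+L^\T)^{-1}=A^\T A. \label{eq:stat}
\end{equation}
If $(Y^1,Y^2)$ has a density in $\mathcal P(\Gamma)$ and $Z=A(Y^1+L\Gamma Y^2)$, then
\begin{equation}
h(Y^1,Y^2)-\tfrac12\Var Z\le m\log2\pi+\tfrac m2+\Phi(C_\star)-\log|\det A\Gamma|. \label{eq:ext}
\end{equation}
Equality holds for the Gaussian density in $\mathcal P(\Gamma)$ specified by
\begin{equation}
Y^1|Y^2\sim\mathcal N(C_\star\Gamma Y^2,C_\star),\qquad A(C_\star+L)\Gamma Y^2\sim\mathcal N(0,I). \label{eq:extremizer}
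\end{equation}
\end{thm}
\begin{proof}
Section~\ref{sec:extproof}.
\end{proof}

Equation \eqref{eq:stat} is preserved when each matrix is replaced by its Kronecker product with $I_n$. Hence \eqref{eq:ext} applies to blocks of length $n$, with $n$ times the constant on the right. A first consequence concerns memoryless sources.

\begin{cor}[Sum of two Gaussian vectors]
\label{cor:sum}
Two encoders observe i.i.d.\ copies of a nondegenerate Gaussian pair $(Y^1,Y^2)$ in $\mathbb R^m\times\mathbb R^m$. Suppose that $\Gamma$ is invertible and $\Gamma+\Gamma^\T\succeq0$. The decoder reproduces $Y^1+Y^2$ under the distortion measure $\|A_0(y^1+y^2-\hat z)\|^2$, with $A_0$ invertible. At all sufficiently small distortions, the Berger-Tung scheme with Gaussian test channels attains the minimum sum rate.
\end{cor}
\begin{proof}
Take $L=\Gamma^{-1}$ and $A=\zeta A_0$ with $\zeta>0$. By \eqref{eq:accr} and \eqref{eq:stat}, $C_\star^{-1}\succeq\zeta^2A_0^\T A_0$, so the covariance of \eqref{eq:extremizer} tends to zero as $\zeta\to\infty$. For large $\zeta$, its inverse exceeds the inverse covariance of the source by a block-diagonal positive definite matrix. It is thus the posterior covariance under two separate Gaussian test channels. For any code, $n$ times the sum rate is at least $nh(Y^1,Y^2)$ minus the entropy of the observed blocks given the messages. By \eqref{eq:ext}, these test channels minimize the sum rate plus $\zeta^2/2$ times the distortion. Their distortion tends to zero as $\zeta\to\infty$, and it is continuous in $\zeta$ because $C_\star$ is unique.
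\end{proof}

For $m=1$, Corollary~\ref{cor:sum} is contained in \cite{WTV}. A symmetric $\Gamma$ corresponds to a vector CEO problem \cite{EU,WC}; the new point is that symmetry is not needed. The sign condition cannot be dropped, by \cite{KP}.

\subsection{Proof of Theorem~\ref{thm:ext}}
\label{sec:extproof}

\subsubsection{Maximizing $\Phi$}
A real matrix that satisfies \eqref{eq:accr} has no negative real eigenvalue, so its determinant is nonnegative. Property \eqref{eq:accr} passes to congruent matrices and to principal submatrices. Any two positive definite matrices lie on a curve $C_s=Ue^{s\Delta}U^\T$, with $U$ invertible and $\Delta=\diag(\delta_1,\dots,\delta_m)$. With $\tilde L=U^{-1}LU^{-\T}$,
\begin{equation}
\det(C_s+L)=(\det U)^2\sum_{\mathcal J\subseteq\{1,\dots,m\}}\exp\Big(s\sum_{j\notin\mathcal J}\delta_j\Big)\det\tilde L_{\mathcal J\mathcal J}.
\end{equation}
This is a positive sum of exponentials with nonnegative coefficients, so its logarithm is convex in $s$. Moreover, $\log\det C_s$ is affine in $s$, and $\tr AC_sA^\T$ is strictly convex if $\Delta\ne0$. Thus $\Phi(C_s)$ is strictly concave, and any stationary point of $\Phi$ is its unique maximizer. The stationarity condition is \eqref{eq:stat}.

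A maximizer exists. Indeed, $(C+L)^\T C^{-1}(C+L)\succeq L^\T C^{-1}L$ gives $\det(C+L)\ge\det L$, so $\Phi(C)\to-\infty$ whenever an eigenvalue of $C$ tends to $0$ or to $\infty$.

\subsubsection{Changing variables by the conditional mean}
Put $\eta=\Gamma Y^2$ and $\psi(\eta)=\log\int f_1(y)e^{\eta^\T y}dy$. Given $\eta$, the vector $Y^1$ has mean $\nabla\psi(\eta)$ and covariance $C(\eta)=\nabla^2\psi(\eta)\succ0$. Therefore
\begin{equation}
S(\eta)\triangleq\E[Z|\eta]=A\big(\nabla\psi(\eta)+L\eta\big),\qquad
\Var Z=\Var S(\eta)+\E\tr AC(\eta)A^\T. \label{eq:varsplit}
\end{equation}
The map $\nabla\psi(\eta)+L\eta$ is strictly monotone by \eqref{eq:accr}. So $S$ is smooth and injective, with absolute Jacobian $|\det A|\det(C(\eta)+L)$. Writing $\mathcal N(\cdot\,;\mu,\Sigma)$ for the Gaussian density, it follows that
\begin{equation}
g(y,\eta)\triangleq\mathcal N\big(y;\nabla\psi(\eta),C(\eta)\big)\,\mathcal N\big(S(\eta);\E Z,I\big)\,|\det A|\det(C(\eta)+L)
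\end{equation}
has integral at most $1$. Hence $h(Y^1,\eta)\le-\E\log g(Y^1,\eta)$. Since $\Phi(C(\eta))\le\Phi(C_\star)$,
\begin{align}
-\log g(y,\eta)\le{}&m\log2\pi-\log|\det A|+\Phi(C_\star)+\tfrac12(y-\nabla\psi(\eta))^\T C(\eta)^{-1}(y-\nabla\psi(\eta))\notag\\
&+\tfrac12\|S(\eta)-\E Z\|^2+\tfrac12\tr AC(\eta)A^\T.
\end{align}
The quadratic form in the first line has expectation $m/2$. The second line has expectation $\frac12\Var Z$ by \eqref{eq:varsplit}. As $h(Y^1,Y^2)=h(Y^1,\eta)-\log|\det\Gamma|$, we obtain \eqref{eq:ext}. Under \eqref{eq:extremizer}, $C(\eta)=C_\star$ and $g$ is the density of $(Y^1,\eta)$, so each step is an equality. \hfill$\square$

\section{Gaussian rate-distortion function}
\label{sec:rd}

\subsection{Problem setup}
Consider \eqref{eq:model} with $k\in\{1,2\}$. The components of $X_1$, $V_i$ and $W_i^k$ have variances $\sigma_0^2>0$, $1$ and $\sigma_k^2>0$, the value $1$ being a choice of scale. Multiplying all signals at time $i$ by $(-1)^i$ changes the sign of $a$, and $a=0$ is the classical problem. We therefore assume $a>0$. We also assume $\sigma_1<\sigma_2$; the degenerate case $\sigma_1=\sigma_2$ is covered in Section~\ref{sec:remarks}.

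\begin{defn}[Isolated and interactive codes]
In an \emph{interactive} code, at each time $i$ the observers take finitely many turns writing symbols from finite alphabets on a common board. Each symbol is a possibly randomized function of the board and of the writer's observations up to time $i$. The estimate $\hat X_i$ is a function of the board at the end of time $i$. The sum rate is $\frac1{nt}$ times the logarithm of the number of possible final boards $B$. In an \emph{isolated} code, which is the model of \cite{KH21}, neither observer reads the other's symbols.

Denote by $R_t(d)$ the infimum of all $R$ such that for each $\epsilon>0$ and all large $n$, some isolated code has sum rate at most $R$ and distortion \eqref{eq:dist} at most $d+\epsilon$. Define $R_t^{\rm int}(d)\le R_t(d)$ in the same way using interactive codes.
\end{defn}

Interactive codes include free feedback from the decoder, since such feedback is a function of the board. The likelihood of $B$ is a product of one conditional probability per symbol, so it still factors as required for \eqref{eq:class}.

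Let $\sigma_X^2=1/(1-a^2)$ if $a<1$, and $\sigma_X^2=\infty$ otherwise. Let $s_k$ and $d_{\min}$ be the steady-state Kalman filtering errors from observer $k$ and from both observers. We use two published results.
\begin{itemize}
\item \emph{Inner bound} \cite[Th.~1, Th.~3]{KH21}. For $n=1$, let $U^k_{[t]}$ be generated causally from $Y^k_{[t]}$, by independent channels for $k=1,2$. Suppose that estimates $\hat X_i(U^1_{[i]},U^2_{[i]})$ satisfy \eqref{eq:dist}. Then
\begin{equation}
R_t(d)\le\tfrac1tI\big(Y^1_{[t]},Y^2_{[t]};U^1_{[t]},U^2_{[t]}\big). \label{eq:inner}
\end{equation}
\item \emph{One observer} \cite{GP,KH19}. With a single observer whose steady-state Kalman error is $s\ge0$, the minimum rate for $s<d<\sigma_X^2$ converges as $t\to\infty$ to
\begin{equation}
\frac12\log\frac{a^2d+1-s}{d-s}. \label{eq:single}
\end{equation}
\end{itemize}

\subsection{Gaussian rate-distortion function}
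\label{sec:main}
Put $\kappa_k=1/\sigma_k^2$, $\kappa=\kappa_1+\kappa_2$ and
\begin{equation}
\nu(z)=(z-a)(z^{-1}-a),\qquad P=\frac1{\nu+\kappa},\qquad q_k=\sigma_k^2(\nu+\kappa)-1.
\end{equation}
The function $P$ vanishes at $0$. Its only pole in the closed disc is a simple one, at a point $\beta\in(0,1)$. On the circle, $P$ is proportional to the Poisson kernel of $\beta$. Also on the circle, $\nu=|z-a|^2$, $0<q_1<q_2$, and $q\triangleq\sqrt{q_1q_2}$ satisfies
\begin{equation}
q^2-1=\sigma_1^2\sigma_2^2\,\nu(\nu+\kappa)\ge0. \label{eq:q}
\end{equation}

The solution is described by two parameters, $\lambda>0$ and $\theta\in[0,1]$. Let $c=\theta\lambda\sigma_1\sigma_2/2$. At each point of the circle, let $p$ be the unique root greater than $\max\{1,c\}$ of
\begin{equation}
(p^2-1)\Big(1-\frac{c^2}{p^2}\Big)=\sigma_1^2\sigma_2^2(\nu+\kappa)(\nu+\lambda). \label{eq:p}
\end{equation}
The sum rate will be
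\begin{equation}
\sR(\lambda,\theta)\triangleq\frac12\oint\log\frac{\nu+\lambda}{1-c^2/p^2}=\frac12\oint\log\frac{P(p^2-1)}{\sigma_1^2\sigma_2^2}. \label{eq:R}
\end{equation}
To describe the distortion and the filters, let $r(\omega,\phi)$ be the larger root of
\begin{equation}
(pr-q_1)(p/r-q_2)=c^2\,|1+e^{\ii\phi}/p|^2. \label{eq:r}
\end{equation}

\begin{lemma}[Phase bound]
\label{lem:tau}
For all $\omega$ and $\phi$, equation \eqref{eq:r} has two distinct positive roots, and the larger one satisfies $pr>q_1$. There is a unique function $\tau$ with $\log\tau\in\cA$ whose phase $\phi(\omega)=\operatorname{Im}\log\tau(e^{\ii\omega})$ satisfies
\begin{equation}
|\tau(e^{\ii\omega})|=r(\omega,\phi(\omega)),\qquad|\phi(\omega)|\le\frac\pi2. \label{eq:RH}
\end{equation}
The value $\tau(\beta)$ is continuous in $(\lambda,\theta)$, and for each $\theta$ it is less than $1$ when $\lambda$ is small.
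\end{lemma}
\begin{proof}
Appendix~\ref{apx:tau}, which also gives a geometrically convergent iteration for $\phi$.
\end{proof}

On the circle, define
\begin{equation}
p_1=p|\tau|,\quad p_2=\frac p{|\tau|},\quad\gamma_k=p_k-q_k,\quad
w_1=\frac{\gamma_1}{1+e^{-\ii\phi}/p},\quad w_2=\frac{\gamma_2}{1+e^{\ii\phi}/p}.
\end{equation}
Then $\gamma_1>0$. By \eqref{eq:r}, $\gamma_2>0$ if $\theta>0$, and $\gamma_2=0$ if $\theta=0$. Spectral factorization gives unique $T_1,T_2$ with $\log T_k\in\cA$ such that
\begin{equation}
\frac{T_1}{T_2}=\tau,\qquad|T_1T_2|=\frac{p(p^2-1)}{P\,|p+e^{\ii\phi}|^2}\quad\text{on the circle}. \label{eq:T}
\end{equation}
Finally, put
\begin{equation}
H_k=\frac{w_k}{T_k},\qquad T=\frac{\kappa_1T_1+\kappa_2T_2}\kappa,\qquad
\zeta=\begin{cases}T(a),&a\le1,\\ \lambda/T(1/a),&a>1,\end{cases}\qquad
F=\frac{\kappa_1H_1+\kappa_2H_2}\zeta.
\end{equation}
Here $\zeta>0$ because each $T_k$ is positive on $[-1,1]$. The function $H_k$ will be the filter of observer $k$, with $z$ standing for a unit delay. One scalar equation makes both filters causal.

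\begin{lemma}[Causality]
\label{lem:causal}
If $\tau(\beta)=1$, then $\theta<1$ and $H_1,H_2\in\cA$. Furthermore, $F(a)=\lambda/\zeta^2$ if $a\le1$, and $F(1/a)=1$ if $a\ge1$.
\end{lemma}
\begin{proof}
Appendix~\ref{apx:causal}.
\end{proof}

When $\tau(\beta)=1$, define
\begin{equation}
\sD(\lambda,\theta)\triangleq\oint\frac{1-2\re F+\lambda/\zeta^2}\nu. \label{eq:D}
\end{equation}
For $a\ne1$, the function $|1-a^2|/\nu$ is the Poisson kernel of $\min\{a,1/a\}$, so Lemma~\ref{lem:causal} reduces \eqref{eq:D} to
\begin{equation}
\sD(\lambda,\theta)=\frac{1-\lambda/\zeta^2}{1-a^2}.
\end{equation}

The noisier observer is used only above a threshold rate. For $\theta=0$ we have $|\tau|=p/q_2$ on the circle, so $\log\tau(\beta)$ is a positive multiple of
\begin{equation}
\oint P\,\log\frac{1+\sigma_1^2\sigma_2^2(\nu+\kappa)(\nu+\lambda)}{q_2^2}. \label{eq:thr}
\end{equation}
This expression increases with $\lambda$ from $\oint P\log(q_1/q_2)<0$ to $\infty$. Let $\lambda_\star$ be its zero, and put $R_\star=\sR(\lambda_\star,0)$.

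\begin{thm}[Gaussian rate-distortion function with two observers]
\label{thm:main}
For $R>\log^+a$, define $d(R)$ as follows.
\begin{itemize}
\item If $R\ge R_\star$, the equations $\sR(\lambda,\theta)=R$ and $\tau(\beta)=1$ have a solution, and $d(R)=\sD(\lambda,\theta)$. All solutions give the same value.
\item If $R<R_\star$, then $d(R)=s_1+\dfrac{1-(1-a^2)s_1}{e^{2R}-a^2}$.
\end{itemize}
Then $d(\cdot)$ is a decreasing bijection from $(\log^+a,\infty)$ onto $(d_{\min},\sigma_X^2)$, and
\begin{equation}
\lim_{t\to\infty}R_t(d(R))=\lim_{t\to\infty}R_t^{\rm int}(d(R))=R. \label{eq:main}
\end{equation}
The minimum sum rate is attained by the inner bound \eqref{eq:inner} with time-invariant Gaussian test channels. For $R<R_\star$, it is attained with observer~2 silent.
\end{thm}
\begin{proof}
Sections~\ref{sec:conv}--\ref{sec:par}.
\end{proof}

\begin{cor}[Control with two sensors]
Replace the source by the plant $X_{i+1}=aX_i+u_i+V_i$, where the decoder chooses $u_i$ and the observers learn the past controls. Let $\rho\ge0$, and let $b>0$ solve $b=1+a^2b\rho/(b+\rho)$. As $t\to\infty$, the minimum sum rate needed to achieve
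\begin{equation}
\frac1{nt}\E\Big[\sum_{i=1}^t\big(\|X_i\|^2+\rho\|u_i\|^2\big)+b\|X_{t+1}\|^2-b\|X_1\|^2\Big]\le b+\frac{a^2b^2}{b+\rho}\,d(R)
\end{equation}
tends to $R$.
\end{cor}
\begin{proof}
Completing squares, the left side equals $b$ plus $a^2b^2/(b+\rho)$ times the distortion \eqref{eq:dist} of $\hat X_i=-(b+\rho)u_i/(ab)$. Every party can subtract the known effect of the past controls from $X_i$, $Y_i^k$ and $\hat X_i$. Thus each control policy gives an interactive code for \eqref{eq:model}, and each isolated code gives a control policy. Now apply \eqref{eq:main}.
\end{proof}

\subsection{MMSE estimation lemmas}
In Sections~\ref{sec:conv} and \ref{sec:ach} we work with the scaled observations $y^k=\kappa_kY^k$. At a point of the circle, put
\begin{equation}
Q=P\begin{bmatrix}q_1&-1\\-1&q_2\end{bmatrix},\quad
G=P\begin{bmatrix}\gamma_1&0\\0&\gamma_2\end{bmatrix},\quad
\Lambda=Q+G,\quad x=(x_1,x_2)=P\,(\bar T_1,\bar T_2).
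\end{equation}
Here $Q$ is the inverse spectral density of $(y^1,y^2)$, and $G$ is what the test channels will add to it. The row vector $x$ describes a noncausal linear function of the observations that will replace $X_i$ as the decoder's target.

\begin{lemma}
\label{lem:freq}
Let $C=1/(Pp_1)$ and $L=1/(P\bar\tau)$. On the circle, $\re L\ge0$, $x_2=x_1LP$, and
\begin{gather}
\frac1C-2\re\frac1{C+L}=|x_1|^2,\qquad|x_1(C+L)|^2=(p^2-1)C,\qquad x\Lambda^{-1}x^*=1+|x_1|^2C, \label{eq:idC}\\
x\Lambda^{-1}G=(H_1,H_2), \label{eq:idH}\\
(q_2+1/\tau)w_1+(q_1+\tau)w_2=\lambda\sigma_1^2\sigma_2^2/P, \label{eq:idsum}\\
\re\big[(q_2+1/\tau)w_1-(q_1+\tau)w_2\big]=q_2p_1-q_1p_2>0, \label{eq:iddiff}\\
x(Q^{-1}-\Lambda^{-1})x^*=\lambda/\nu\qquad\text{if }\nu>0. \label{eq:idvar}
\end{gather}
\end{lemma}
\begin{proof}
The first two claims follow from \eqref{eq:RH} and \eqref{eq:T}. We have
\begin{equation*}
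C+L=C(1+pe^{\ii\phi}),\qquad|x_1|^2C=\frac{p^2-1}{|p+e^{\ii\phi}|^2},\qquad
x\Lambda^{-1}=\frac{(p_2\bar T_1+\bar T_2,\ \bar T_1+p_1\bar T_2)}{p^2-1}.
\end{equation*}
Since $p_2|T_1|^2=p_1|T_2|^2=p|T_1T_2|$, multiplying the $k$th entry of $x\Lambda^{-1}$ by $PT_k$ gives $p/(p+e^{-\ii\phi})$ for $k=1$ and its conjugate for $k=2$. These formulas give \eqref{eq:idC} and \eqref{eq:idH}.

Next, $q_2+1/\tau=p_2(1+e^{-\ii\phi}/p)-\gamma_2$, and similarly for $q_1+\tau$. By \eqref{eq:r},
\begin{equation*}
(q_2+1/\tau)w_1=\gamma_1p_2-c^2(1+e^{\ii\phi}/p),\qquad(q_1+\tau)w_2=\gamma_2p_1-c^2(1+e^{-\ii\phi}/p).
\end{equation*}
Subtracting gives the equality in \eqref{eq:iddiff}. The inequality holds because the roots of \eqref{eq:r} have product $q_1/q_2$ and $|\tau|$ is the larger one. Adding, and using $\gamma_1p_2+\gamma_2p_1=p^2-q^2+\gamma_1\gamma_2$ and \eqref{eq:r}, gives $p^2-q^2-c^2+c^2/p^2$. This equals the right side of \eqref{eq:idsum} by \eqref{eq:q} and \eqref{eq:p}. Finally, the left side of \eqref{eq:idvar} is $(H_1,H_2)Q^{-1}x^*$, which is the left side of \eqref{eq:idsum} divided by $q^2-1$.
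\end{proof}

From here to the end of Section~\ref{sec:ach}, fix $(\lambda,\theta)$ with $\tau(\beta)=1$, and write $\sR$ and $\sD$ for \eqref{eq:R} and \eqref{eq:D}. Let $x_0=T_1(\beta)=T_2(\beta)$ and
\begin{equation}
M_k=P\,(T_k-x_0)\quad(k=1,2),\qquad M_0=\frac{x_0+\kappa_1M_1+\kappa_2M_2-\zeta}{z-a},\qquad\tilde F=\frac{1-F}{1-az}. \label{eq:M}
\end{equation}
Then $M_1,M_2\in\cA$, and both vanish at $0$. If $a\le1$, then $P(a)=1/\kappa$, so the numerator of $M_0$ equals $T(a)-\zeta=0$ at $z=a$. Hence $M_0\in\mathcal H^2$ for every $a$. Likewise $\tilde F\in\mathcal H^2$ by Lemma~\ref{lem:causal}. Put
\begin{equation}
v=\oint\big(|M_0|^2+\kappa_1|M_1|^2+\kappa_2|M_2|^2\big),\qquad N_k=\frac{|H_k|^2}{P\gamma_k},
\end{equation}
with $N_2=0$ if $\theta=0$.

\begin{lemma}
\label{lem:mse}
It holds that
\begin{align}
\sD&=\oint\Big(|\tilde F|^2+\zeta^{-2}\sum_k\big(\kappa_k|H_k|^2+N_k\big)\Big), \label{eq:Dalt}\\
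\zeta^2\sD+v&=\oint\big(x_0^2P+x\Lambda^{-1}x^*\big). \label{eq:pyth}
\end{align}
\end{lemma}
\begin{proof}
Fix a point $z$ of the circle with $\nu>0$. Let $V$, $W^k$ and $N^k$ be independent circular complex Gaussians with variances $1$, $\sigma_k^2$ and $N_k$. Put $X=V/(\bar z-a)$ and $y^k=\kappa_k(X+W^k)$. Then $y$ has inverse covariance $Q$, and $X-P(y^1+y^2)$ has variance $P$ and is independent of $y$.

Let $Z=x_1y^1+x_2y^2$ and $\hat Z=\sum_k(H_ky^k+N^k)$. By \eqref{eq:idH}, $\hat Z$ is the MMSE estimate of $Z$ from observations of $y^k$ in noises of variance $1/(P\gamma_k)$. So $Z-\hat Z$ has variance $x\Lambda^{-1}x^*$, and $\hat Z$ has variance $\lambda/\nu$ by \eqref{eq:idvar}. The covariance of $\hat Z$ and $X$ is $\zeta F/\nu$. Thus the integrand of \eqref{eq:D} is the variance of
\begin{equation}
X-\hat Z/\zeta=z\tilde FV-\zeta^{-1}\sum_k(\kappa_kH_kW^k+N^k),
\end{equation}
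which proves \eqref{eq:Dalt}.

Let $\Xi=\bar M_0V+\sum_k\kappa_k\bar M_kW^k$. Its variance averages to $v$ over the circle. Its covariance with $\zeta X-\hat Z$ is $\zeta z\tilde FM_0-\sum_k\kappa_kH_kM_k$. This averages to zero, because each term is a product of $\mathcal H^2$ functions and vanishes at $0$. By \eqref{eq:M} and $x_k=x_0P+\bar M_k$,
\begin{equation}
(\zeta X-\hat Z)+\Xi=x_0\big(X-P(y^1+y^2)\big)+(Z-\hat Z).
\end{equation}
Averaging the variances of both sides gives \eqref{eq:pyth}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: converse}
\label{sec:conv}

\subsubsection{Proof overview}
We show that for every $d>0$,
\begin{equation}
\liminf_{t\to\infty}R_t^{\rm int}(d)\ge\sR-\frac{\zeta^2}2(d-\sD). \label{eq:conv}
\end{equation}
Fix an interactive code with sum rate $R$ and distortion at most $d$. We first show that its final board $B$ gives a good estimate of the noncausal function described by $x$. We then apply Theorem~\ref{thm:ext} to that function. All $t\times t$ matrices below act on the time index, in the same way for each of the $n$ components. The terms $o(\cdot)$ and $O(\cdot)$ refer to $t\to\infty$ and are uniform in $n$ and in the code.

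\subsubsection{Matrix notation}
Let $\D$ be the $t\times t$ delay matrix, with ones just below the diagonal. For a continuous $f$ on the circle with $f(\bar z)=\overline{f(z)}$, let $\langle f\rangle$ be the real circulant matrix obtained by applying $f$ to the cyclic delay. Its eigenvalues are the values of $f$ at the $t$th roots of unity. Write $A_t\sim A_t'$ if both sequences are bounded in operator norm and $\|A_t-A_t'\|_F^2=o(t)$. This relation is preserved by sums, products, transposes and bounded inverses. The Toeplitz matrix with symbol $f\in W^{1,2}$ is $\sim\langle f\rangle$ \cite{Gray}.

Let $\Sigma_t$ be the covariance of one component of $X=X_{[t]}$, and let $P_t=(\Sigma_t^{-1}+\kappa I)^{-1}$. The tridiagonal matrix $\Sigma_t^{-1}$ has determinant $\sigma_0^{-2}$ and differs from $\langle\nu\rangle$ in at most four bounded entries. Therefore $P_t\sim\langle P\rangle$ and $\frac1t\log\det P_t\to\oint\log P$. Let $y^k=\kappa_kY^k_{[t]}$ and $y=(y^1,y^2)$. Given $y$, the source has mean $P_t(y^1+y^2)$ and covariance $P_t$ per component. The inverse covariance of $y$ per component is
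\begin{equation}
Q_t=\begin{bmatrix}\sigma_1^2I-P_t&-P_t\\-P_t&\sigma_2^2I-P_t\end{bmatrix},\qquad
\det Q_t=(\sigma_1\sigma_2)^{2t}\sigma_0^{-2}\det P_t. \label{eq:Qt}
\end{equation}
In particular,
\begin{equation}
\frac{h(y)}{nt}=\log2\pi e-\frac12\oint\log(\sigma_1^2\sigma_2^2P)+o(1). \label{eq:hy}
\end{equation}

\subsubsection{Removing the causality constraint}
With $V=(V_1,\dots,V_{t-1},0)$, define
\begin{equation}
\Xi=M_0(\D^\T)V+\sum_k\kappa_kM_k(\D^\T)W^k_{[t]},\qquad\tilde Z=\zeta X+\Xi.
\end{equation}
The block $\Xi_i$ depends only on $V_j$ for $j\ge i$ and on $W_j^k$ for $j>i$. It is therefore independent of $(X_i,\hat X_i)$, and its variance is at most $nv$. Estimating $\tilde Z_i$ by $\zeta\hat X_i$ gives
\begin{equation}
\mmse(\tilde Z|B)\le nt(\zeta^2d+v). \label{eq:Ztilde}
\end{equation}
The vectors $V$ and $(\D^\T-aI)X$ differ only by $aX_t$ in the last entry. By \eqref{eq:M}, $\tilde Z=K_tX+\sum_kM_k(\D^\T)y^k$, where $K_t-x_0I$ has rank at most one and norm at most $a\sqrt v$. Hence
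\begin{equation}
Z'\triangleq\E[\tilde Z|y]=\sum_k\big(K_tP_t+M_k(\D^\T)\big)y^k,\qquad K_tP_t+M_k(\D^\T)\sim\langle x_k\rangle.
\end{equation}
The difference $\tilde Z-Z'$ is independent of $(y,B)$ and has variance $n\tr K_tP_tK_t^\T=nt(x_0^2\oint P+o(1))$. Subtracting this from \eqref{eq:Ztilde} and using \eqref{eq:pyth},
\begin{equation}
\frac{\mmse(Z'|B)}{nt}\le\zeta^2(d-\sD)+\oint x\Lambda^{-1}x^*+o(1). \label{eq:Zprime}
\end{equation}

\subsubsection{Removing the boundary effects}
Let $Z=\langle x_1\rangle\big(y^1+\langle L\rangle P_ty^2\big)$. Since $x_2=x_1LP$, we have $Z-Z'=E_1y^1+E_2y^2$ with $E_k\sim0$. Put $\mathbf E=\diag(E_1,E_2)$, and let $S$ be $\mathbf Ey$ plus independent standard Gaussian noise. The likelihood of $(B,S)$ still factors into bounded functions of $y^1$ and $y^2$.

Let $\Omega$ be the $2t\times2t$ covariance matrix of $y-\E[y|B]$, averaged over the $n$ components. Estimating $y^k$ by $\kappa_k\hat X$ shows that $\tr\Omega=O(t)$. The Gaussian entropy bound and linear estimation give
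\begin{equation}
2I(y;S|B)\le n\Delta_t,\qquad\mmse(\mathbf Ey|B,S)\le n\Delta_t,\qquad\Delta_t\triangleq\log\det(I+\mathbf E\Omega\mathbf E^\T), \label{eq:genie}
\end{equation}
where the second bound uses $u/(1+u)\le\log(1+u)$. For each $\delta>0$, only $j=o(t)$ singular values of $\mathbf E$ exceed $\delta$, so
\begin{equation}
\Delta_t\le\delta^2\tr\Omega+j\log\big(1+O(t)/j\big)=\delta^2O(t)+o(t).
\end{equation}
Thus $\Delta_t=o(t)$. By the triangle inequality in mean square, \eqref{eq:Zprime} also holds with $\mmse(Z|B,S)$ in place of $\mmse(Z'|B)$.

\subsubsection{Applying the extremal inequality}
Given $(B,S)$, the density of $y$ lies in $\mathcal P(P_t\otimes I_n)$. By Lemma~\ref{lem:freq}, the matrix $\langle L\rangle$ satisfies \eqref{eq:accr}, and $\langle C\rangle$ solves \eqref{eq:stat} with $A=\langle x_1\rangle$. This is the only place in the converse where the phase bound in \eqref{eq:RH} is used directly. Apply Theorem~\ref{thm:ext} and average over $(B,S)$. The determinants and traces of circulants give Riemann sums, so
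\begin{align}
\frac{h(y|B,S)}{nt}&\le\frac{\mmse(Z|B,S)}{2nt}+\log2\pi+\frac12+\frac12\oint\Big(\log\frac C{|x_1(C+L)|^2P^2}-|x_1|^2C\Big)+o(1)\\
&=\frac{\mmse(Z|B,S)}{2nt}+\log2\pi e-\frac12\oint\Big(\log\big(P^2(p^2-1)\big)+x\Lambda^{-1}x^*\Big)+o(1) \label{eq:ha}\\
&\le\frac{\zeta^2}2(d-\sD)+\log2\pi e-\frac12\oint\log\big(P^2(p^2-1)\big)+o(1), \label{eq:hb}
\end{align}
where \eqref{eq:ha} is by \eqref{eq:idC}, and \eqref{eq:hb} is by the previous step. Finally,
\begin{equation}
ntR\ge I(y;B)=h(y)-h(y|B,S)-I(y;S|B).
\end{equation}
Substituting \eqref{eq:hy}, \eqref{eq:genie} and \eqref{eq:hb} gives $R\ge\sR-\frac{\zeta^2}2(d-\sD)-o(1)$. Applying this at distortion $d+\epsilon$, and letting $t\to\infty$ and then $\epsilon\to0$, proves \eqref{eq:conv}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}: achievability}
\label{sec:ach}
We show that
\begin{equation}
\limsup_{t\to\infty}R_t(\sD)\le\sR. \label{eq:ach}
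\end{equation}
Let $n=1$ and $\delta\in(0,1)$. In \eqref{eq:inner}, use
\begin{equation}
U^k_{[t]}=H_k(\D)\,y^k+N^k_{[t]},\qquad\hat X_i=\frac{U_i^1+U_i^2}\zeta,
\end{equation}
where $N^1,N^2$ are independent stationary Gaussian noises with spectral densities $(1-\delta)N_k$. If $\theta=0$, then $U^2$ is omitted. These channels are causal by Lemma~\ref{lem:causal}.

Since $(I-a\D)X=(X_1,V_1,\dots,V_{t-1})$, the error is
\begin{equation}
X-\hat X=\tilde F(\D)\,(X_1,V_1,\dots,V_{t-1})-\zeta^{-1}\sum_k\big(\kappa_kH_k(\D)W^k_{[t]}+N^k_{[t]}\big).
\end{equation}
By \eqref{eq:Dalt}, its variance at time $i$ tends to $\sD-\delta\zeta^{-2}\oint(N_1+N_2)<\sD$. So \eqref{eq:dist} holds with $d=\sD$ for all large $t$.

The mutual information in \eqref{eq:inner} is $\frac12\log\det(Q_t+G_t)-\frac12\log\det Q_t$. Here $G_t$ is block diagonal, with blocks $H_k(\D)^\T\Cov(N^k_{[t]})^{-1}H_k(\D)$, and with a zero block for an omitted channel. Each $N_k$ in use is positive and in $W^{1,2}$, so the $k$th block is $\sim\langle P\gamma_k\rangle/(1-\delta)$. Thus $Q_t+G_t\sim\Lambda_t$, the block circulant with symbol $Q+G/(1-\delta)$. The inverse of $\Lambda_t$ is bounded because $p>1$. By concavity,
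\begin{equation}
\log\det(Q_t+G_t)\le\log\det\Lambda_t+\tr\Lambda_t^{-1}(Q_t+G_t-\Lambda_t)=\log\det\Lambda_t+o(t).
\end{equation}
The determinant of $Q+G/(1-\delta)$ is at most $P^2(p^2-1)/(1-\delta)^2$. With \eqref{eq:Qt}, this gives $\limsup_tR_t(\sD)\le\sR-\log(1-\delta)$. Letting $\delta\to0$ proves \eqref{eq:ach}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}: choice of parameters}
\label{sec:par}

\subsubsection{The case $R\ge R_\star$}
For fixed $\theta$, the root $p$ increases with $\lambda$. So the continuous function $\sR(\lambda,\theta)$ increases strictly from $\frac12\oint\log\nu=\log^+a$ to $\infty$, and $\sR(\lambda,\theta)=R$ defines a continuous curve $\lambda(\theta)$. At $\theta=0$ we have $\lambda\ge\lambda_\star$, hence $\tau(\beta)\ge1$.

At $\theta=1$, Lemma~\ref{lem:causal} shows that $\tau(\beta)\ne1$ for every $\lambda>0$. By Lemma~\ref{lem:tau}, $\tau(\beta)$ is continuous and is less than $1$ for small $\lambda$, so it is less than $1$ for all $\lambda$. Thus $\tau(\beta)=1$ somewhere on the curve. At any such point, \eqref{eq:conv} and \eqref{eq:ach} give \eqref{eq:main}.

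\subsubsection{The case $R<R_\star$}
Take $\theta=0$ and choose $\lambda$ with $\frac12\oint\log(\nu+\lambda)=R$. This choice does not depend on $\sigma_2$. The expression \eqref{eq:thr} is negative. By \eqref{eq:q}, it would be positive if $\sigma_2$ were equal to $\sigma_1$. It therefore vanishes when $\sigma_2$ is replaced by some $\sigma_2'\in(\sigma_1,\sigma_2)$.

Apply \eqref{eq:conv} and \eqref{eq:ach} to the pair $(\sigma_1,\sigma_2')$. The scheme in \eqref{eq:ach} does not use observer~2. The bound \eqref{eq:conv} remains true if observer~2 is made noisier or is removed, since an observer can add noise privately. So both hold for $(\sigma_1,\sigma_2)$, and both hold for observer~1 alone. The former gives \eqref{eq:main} at distortion $\sD$. The latter, with \eqref{eq:single}, identifies $\sD$ with the stated $d(R)$.

\subsubsection{The range of $d(\cdot)$}
Combining \eqref{eq:conv} at rate $R$ with \eqref{eq:ach} at rate $R'$ gives
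\begin{equation}
d(R')\ge d(R)-2\zeta^{-2}(R'-R).
\end{equation}
Taking $R'=R$ shows that $d(R)$ does not depend on the solution chosen. The same inequality shows that $d(\cdot)$ is convex and strictly decreasing, hence continuous.

Every $d>d_{\min}$ is achievable at a bounded rate, using \eqref{eq:inner} with white test channel noise of small variance and a Kalman filter. By \eqref{eq:conv}, $d(R)<d$ for large $R$, so $d(R)\to d_{\min}$ as $R\to\infty$. Similarly, every $d>\sigma_X^2$ is achievable at rate zero, so $d(R)\le\sigma_X^2$. Finally, a single noiseless observer can simulate both observers, so \eqref{eq:single} with $s=0$ gives $d(R)\ge1/(e^{2R}-a^2)$. This tends to $\sigma_X^2$ as $R\downarrow\log^+a$. \hfill$\square$

\subsection{Remarks}
\label{sec:remarks}
\begin{enumerate}
\item To compare with \cite[Th.~4]{KH21}, write $\bar d=a^2d+1$ and $\bar d_k=a^2d_k+1$. For two observers, the value reported there is
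\begin{equation}
\frac12\log\frac{\bar d}d+\min\sum_k\frac12\log\frac{(\bar d_k-s_k)\,d_k}{(d_k-s_k)\,\bar d_k}, \label{eq:old}
\end{equation}
where the minimum is over $s_k\le d_k\le\sigma_X^2$ with $1/d\le1/d_{\min}-\sum_k(1/s_k-1/d_k)$. Let $0<a<1$. The reciprocal $u$ of the Kalman error at total precision $\kappa$ solves $\kappa=u-u/(a^2+u)$, so it is strictly concave in $\kappa$. Hence $\delta\triangleq1/s_1+1/s_2-1/d_{\min}-1/\sigma_X^2>0$, and the constraint forces $\sum_k(1/d_k-1/\sigma_X^2)\ge\delta$. So \eqref{eq:old} stays bounded away from zero as $d\uparrow\sigma_X^2$, while the rate \eqref{eq:single} of one observer alone tends to zero.

\item If $\sigma_1=\sigma_2$, take $\theta=1$ and $\tau\equiv1$. Then \eqref{eq:p} gives $p-q=c(1+1/p)$, so \eqref{eq:r} holds with $r=1$ and $\phi=0$, and $w_1=w_2=c\in\cA$. The strict inequality in \eqref{eq:iddiff} is then not needed, and the proofs of \eqref{eq:conv} and \eqref{eq:ach} apply unchanged.

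\item With more than two observers, split them into two groups and let each group pool its observations. A group is then equivalent to one observer whose $\kappa_k$ is the sum over the group. Theorem~\ref{thm:main} thus gives a lower bound on the sum rate for any number of observers.
\end{enumerate}

\section{Conclusion}
We showed that Gaussian densities are extremal among the posteriors produced by two encoders, under the positivity condition \eqref{eq:accr} (Theorem~\ref{thm:ext}). In the causal CEO problem, the optimal multipliers always meet that condition (Lemma~\ref{lem:tau}). This gives the minimum sum rate for two arbitrary AWGN observers of a Gauss-Markov source, and it shows that structured codes, overhearing and feedback cannot reduce it (Theorem~\ref{thm:main}).

Two questions remain open. With three or more unequal observers, the conditional mean in \eqref{eq:varsplit} becomes a sum of monotone maps with different phases, and such a sum need not be injective. For weighted sums of rates, one has to control the posterior entropy after each round, whereas our converse uses only the final posterior.

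\appendices

\section{Proof of Lemma~\ref{lem:tau}}
\label{apx:tau}
\emph{The roots.} Put $E=\lambda\sigma_1^2\sigma_2^2(\nu+\kappa)$. By \eqref{eq:q}, \eqref{eq:p} and the definition of $c$,
\begin{equation}
p^2+c^2/p^2=q^2+c^2+E,\qquad\theta E=2c\sqrt{(q_1+1)(q_2+1)}. \label{eq:E}
\end{equation}
Since $E>0$ and $q_1\ne q_2$, we get $E>2c(q+1)$. Thus $(p-c/p)^2>(q+c)^2$, that is, $p-q>c(1+1/p)$. Substituting $r=\sqrt{q_1/q_2}\,e^\xi$ turns \eqref{eq:r} into
\begin{equation}
\cosh\xi-1=\frac{(p-q)^2-c^2(1+1/p)^2}{2pq}+\varepsilon(1-\cos\phi),\qquad\varepsilon\triangleq\frac{c^2}{p^2q}<1. \label{eq:cosh}
\end{equation}
The first term on the right is positive, so there are two distinct roots $\pm\xi$. For the larger one, $pr/q_1=(p/q)e^\xi>1$.

\emph{A contraction.} Since $\sinh^2\xi\ge2(\cosh\xi-1)\ge2\varepsilon(1-\cos\phi)$,
\begin{equation}
\Big(\frac{\partial\log r}{\partial\phi}\Big)^2=\frac{\varepsilon^2\sin^2\phi}{\sinh^2\xi}\le\varepsilon.
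\end{equation}
Define the clipped function $f(\omega,\phi)=\log r(\omega,\min\{|\phi|,\pi/2\})$. Let $\mathcal C$ be harmonic conjugation on the circle, which maps $\cos l\omega$ to $\sin l\omega$ and has norm one on $L^2$. The map
\begin{equation}
\phi\mapsto\mathcal C\big[f(\cdot,\phi(\cdot))\big] \label{eq:iter}
\end{equation}
is a contraction of $L^2$ with constant $\varrho=\max_\omega\sqrt\varepsilon<1$. It preserves odd functions, so its unique fixed point $\phi$ is odd.

The function $f$ is Lipschitz in $\omega$, and $\mathcal C$ commutes with translations. Therefore
\begin{equation}
\|\phi(\cdot+\delta)-\phi\|_2\le O(|\delta|)+\varrho\,\|\phi(\cdot+\delta)-\phi\|_2.
\end{equation}
It follows that $\phi$ and $u\triangleq f(\cdot,\phi(\cdot))$ are in $W^{1,2}$, so $u+\ii\phi$ is the boundary value of a function $\log\tau\in\cA$. Any solution of \eqref{eq:RH} gives a fixed point of \eqref{eq:iter}, which proves uniqueness.

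The fixed point of a locally uniform contraction depends continuously on parameters. So does $\log\tau(\beta)$, which is the Poisson integral of $u$. As $\lambda\to0$, the right side of \eqref{eq:cosh} tends to zero uniformly. Then $u\to\frac12\log(q_1/q_2)<0$ uniformly, so $\tau(\beta)<1$ for small $\lambda$.

\emph{The clipping is never active.} Suppose that $\phi_0=\max|\phi|>\pi/2$. Since $\phi$ is odd, periodic and continuous, the maximum is attained at some $\omega_0\in(0,\pi)$. Let $\pm$ be the sign of $\phi(\omega_0)$. Near $\omega_0$ we have $u(\omega)=\log r(\omega,\pi/2)$, which is real-analytic. So $\log\tau$ extends analytically across the circle there.

On the upper half-disc, compare the bounded harmonic functions
\begin{equation}
\pm\operatorname{Im}\log\tau(z)\qquad\text{and}\qquad\frac{2\phi_0}\pi\arg\frac{1+z}{1-z}.
\end{equation}
Both vanish on the diameter. On the arc, the second equals $\phi_0$ and the first is at most $\phi_0$. By the maximum principle, the first is at most the second throughout. They agree at $e^{\ii\omega_0}$, so the outward radial derivative of the first at that point is at least that of the second, which is $2\phi_0/(\pi\sin\omega_0)$. By the Cauchy-Riemann equations,
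\begin{equation}
|u'(\omega_0)|>\frac1{\sin\omega_0}. \label{eq:hopf}
\end{equation}
On the other hand, $\nu=(1-a)^2+2a(1-\cos\omega)$ gives, for $0<\omega<\pi$,
\begin{equation}
0\le\frac{d\log\nu}{d\omega}\le\frac{\sin\omega}{1-\cos\omega}\le\frac2{\sin\omega}.
\end{equation}
By Lemma~\ref{lem:slope} below, $|u'(\omega_0)|\le1/\sin\omega_0$. This contradicts \eqref{eq:hopf}. Hence $|\phi|\le\pi/2$, and \eqref{eq:RH} holds. \hfill$\square$

\section{A slope bound}
\label{apx:slope}
\begin{lemma}
\label{lem:slope}
Regard $r(\omega,\pi/2)$ as a function of $\nu>0$. Then $|d\log r/d\log\nu|\le1/2$.
\end{lemma}
\begin{proof}
The notation in this proof is local. All quantities are taken at $\phi=\pi/2$, with $p_1=pr$ and $p_2=p/r$. A prime denotes $(\nu+\kappa)\,d/d\nu$, so that $q_k'=q_k+1$ and $E'=E$. By \eqref{eq:q} and $q_1\le q_2$,
\begin{equation}
\frac{\nu+\kappa}\nu=\frac{(q_1+1)(q_2+1)}{q^2-1}\ge1+\frac1{q_1}+\frac1{q_2}\ge1+\frac2{q_2}.
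\end{equation}
It is therefore enough to prove
\begin{equation}
-\frac12-\frac1{q_2}\le\frac{r'}r\le\frac1{2q_1}. \label{eq:goal}
\end{equation}

Put $J=p^2$, $s=c^2/J$, $\mu=q_1+q_2$, $b=q^2+\mu$, $\ell=J'/J$ and $N=q_2p_1+q_1p_2=2pq\cosh\xi$. Note that $0\le s<1<J$, $s'=-s\ell$ and $(q^2)'=2q^2+\mu$. Equations \eqref{eq:E} and \eqref{eq:r} give
\begin{equation}
q^2+E=J+s-sJ,\qquad N=2q^2+E-2s. \label{eq:N}
\end{equation}
Differentiating these yields
\begin{equation}
(J-s)\ell=b+q^2+E>0,\qquad(J-s)(\ell-1)=b+2s-sJ,\qquad N'-N=2b+2s(1+\ell). \label{eq:der}
\end{equation}
By \eqref{eq:N}, and then by the second identity in \eqref{eq:E},
\begin{equation}
4q^2J\sinh^2\xi=N^2-4q^2J=E^2-4c^2(q^2+1-s)=(1-\theta^2)E^2+4c^2(\mu+s). \label{eq:disc}
\end{equation}

\emph{Upper bound.} We have $(E^2)'=2E^2$, and $(\mu+s)'\le\mu+2\le2(\mu+s)$ because $\mu\ge2q\ge2$. Also $(q^2J)'\ge2q^2J$. By \eqref{eq:disc}, $\xi'\le0$. Hence $r'/r=\frac12(1/q_1-1/q_2)+\xi'\le1/(2q_1)$.

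\emph{Lower bound.} Let $y=q_2r=qe^\xi$. The left inequality in \eqref{eq:goal} says that $y'\ge y/2$. Differentiating $y+q^2/y=N/p$ gives
\begin{equation}
\Big(1-\frac{q^2}{y^2}\Big)\Big(y'-\frac y2\Big)=\frac\Psi p-\frac by,\qquad\Psi\triangleq N'-\frac{N(\ell+1)}2.
\end{equation}
Put $\alpha_k=q_k/p_k$, so that $0<\alpha_1<\alpha_2\le1$ and $y=p\alpha_2$. Since $y>q$, we must show that $\alpha_2\Psi\ge b$. Write $\alpha=(\alpha_1+\alpha_2)/2$, $\Delta=\alpha_2-\alpha_1$ and $\Pi=(1-\alpha_1)(1-\alpha_2)$. Then
\begin{equation}
N=2J\alpha,\qquad q^2=J\alpha_1\alpha_2,\qquad J\Pi=s(J+1),\qquad J^2\Delta^2=N^2-4q^2J, \label{eq:alpha}
\end{equation}
where the third identity is \eqref{eq:r}. By \eqref{eq:der}, $\Psi=2b+4s-(N/2-2s)(\ell-1)$, and hence
\begin{equation}
\frac{J-s}J\,\Psi=(2-\alpha)b+\alpha J\Pi+s(4-3\alpha-2s).
\end{equation}
The last term is nonnegative because $s\le\Pi\le1-\alpha$. So $\Psi\ge(2-\alpha)b+\alpha J\Pi$. Substituting $b=J\alpha_1\alpha_2+\mu$,
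\begin{align}
\alpha_2\Psi-b&\ge J\alpha_2\big[(2-\alpha)\alpha_1\alpha_2+\alpha\Pi-\alpha_1\big]-\mu\big[1-\alpha_2(2-\alpha)\big]\\
&\ge\tfrac12J\alpha_2\Delta(1-\Delta)-\mu(1-\alpha_2)^2. \label{eq:last}
\end{align}
Here the first bracket equals $\Delta(1-\Delta)/2$, and the second is at most $(1-\alpha_2)^2$ because $\alpha\le\alpha_2$.

By \eqref{eq:disc} and \eqref{eq:alpha}, $J\Delta^2\ge4s\mu\ge2\Pi\mu$, where $s\ge\Pi/2$ since $J>1$. Moreover, $1-\alpha_2\le(1-\alpha_1)(1-\Delta)$ and $\Delta\le\alpha_2$. Therefore
\begin{equation}
\mu(1-\alpha_2)^2\le\mu\Pi(1-\Delta)\le\tfrac12J\Delta^2(1-\Delta)\le\tfrac12J\alpha_2\Delta(1-\Delta),
\end{equation}
and \eqref{eq:last} is nonnegative.
\end{proof}

\section{Proof of Lemma~\ref{lem:causal}}
\label{apx:causal}
We use Lemma~\ref{lem:freq}, whose proof does not depend on Lemma~\ref{lem:causal}. Let
\begin{equation}
A_1=P(q_1+\tau)=\sigma_1^2+P(\tau-1),\qquad A_2=P(q_2+1/\tau)=\sigma_2^2+P(1/\tau-1).
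\end{equation}
Since $\tau(\beta)=1$, both functions are in $\cA$. By the phase bound, they have positive real part on the circle, and hence on the closed disc. Put $c_0=\lambda\sigma_1^2\sigma_2^2$. On the circle, $w_1w_2=c^2$ by \eqref{eq:r}, so \eqref{eq:idsum} gives
\begin{equation}
A_2w_1+A_1w_2=c_0,\qquad(A_2w_1-A_1w_2)^2=c_0^2-4c^2A_1A_2\triangleq\Theta. \label{eq:quad}
\end{equation}
The function $\Theta$ is in $\cA$. By \eqref{eq:iddiff}, its boundary values avoid $(-\infty,0]$. By the argument principle, so do its values in the disc. In particular, $\Theta(0)=c_0^2(1-\theta^2)>0$, so $\theta<1$. The principal square root of $\Theta$ is in $\cA$, and it equals $A_2w_1-A_1w_2$ on the circle by \eqref{eq:iddiff}. Therefore
\begin{equation}
w_1=\frac{c_0+\sqrt\Theta}{2A_2},\qquad w_2=\frac{c_0-\sqrt\Theta}{2A_1}
\end{equation}
are in $\cA$, and so are $H_1$ and $H_2$.

The first identity in \eqref{eq:quad} now holds on the closed disc. At $z=\min\{a,1/a\}$ we have $\nu=0$, $P=1/\kappa$, $q_1=\kappa_2/\kappa_1$ and $q_2=\kappa_1/\kappa_2$. There, the identity reads
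\begin{equation}
(\kappa_1H_1+\kappa_2H_2)\,T=\lambda.
\end{equation}
This gives $F(a)=\lambda/\zeta^2$ for $a\le1$, and $F(1/a)=1$ for $a>1$.

It remains to show that $F(1)=1$ when $a=1$. In that case $Q\,(\kappa_1,\kappa_2)^\T=0$ at $z=1$. By \eqref{eq:idH}, $(H_1,H_2)=x-x\Lambda^{-1}Q$. Hence $\kappa_1H_1(1)+\kappa_2H_2(1)=\kappa_1x_1(1)+\kappa_2x_2(1)=T(1)=\zeta$. \hfill$\square$

\end{document}
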